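\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\LE}{\mathrm{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lattice points, volume and successive minima]{Comparing lattice point enumerator and volume, one segment at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P21, 52A20, 52C07}
\keywords{Lattice point enumerator, successive minima, Minkowski addition}

\begin{document}

\begin{abstract}
Freyer and Lucas bounded the ratio between the number of lattice points and the volume of a convex body, from above and from below, by products involving its successive minima. We give a self-contained proof of both inequalities that takes about a page. For the upper bound we add lattice segments to the body one at a time. This replaces Blaschke's shaking procedure, the reduction to anti-blocking bodies and Davenport's inequality.
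\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, of compact convex sets having interior points. The lattice point enumerator of a bounded set $A\subseteq\R^n$ is $\LE(A)=|A\cap\Z^n|$, and the successive minima of $K\in\K^n$ are the numbers
\[
\lambda_i(K)=\min\Big\{\lambda>0:\dim\Big(\frac{\lambda}{2}(K-K)\cap\Z^n\Big)\geq i\Big\},\qquad 1\leq i\leq n.
\]
The upper bound in Minkowski's Second Theorem reads
\begin{equation}
\label{eq:minkowski}
\vol(K)\leq\prod_{i=1}^n\frac{2}{\lambda_i(K)}.
\end{equation}
Betke, Henk and Wills \cite{bhw} began the search for analogues of \eqref{eq:minkowski} in which $\LE(K)$ takes the place of the volume; see \cite{malikiosis,tointon} for later progress and \cite{alievhenk} for a survey. One way to obtain such analogues is to compare $\LE(K)$ with $\vol(K)$. Here they proposed the following, as recorded in \cite[Conjecture 2]{fl}.

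\begin{conjecture}[Betke, Henk, Wills]
\label{conj:bhw}
Every $K\in\K^n$, with $\lambda_i=\lambda_i(K)$, satisfies
\[
\LE(K)\leq\vol(K)\prod_{i=1}^n\Big(1+\frac{i\lambda_i}{2}\Big)
\quad\text{and}\quad
\LE(\inter K)\geq\vol(K)\prod_{i=1}^n\Big(1-\frac{i\lambda_i}{2}\Big),
\]
the latter provided that $\lambda_n\leq 2/n$.
\end{conjecture}

The main result of Freyer and Lucas \cite[Theorem 1.1]{fl} gives both estimates with the coefficients $i$ replaced by $n$. The purpose of this note is to prove it in a simpler way.

\begin{theorem}[Freyer, Lucas]
\label{thm:main}
For $K\in\K^n$ with successive minima $\lambda_i=\lambda_i(K)$,
\begin{equation}
\label{eq:upper}
\LE(K)\leq\vol(K)\prod_{i=1}^n\Big(1+\frac{n\lambda_i}{2}\Big).
\end{equation}
If in addition $\lambda_n\leq 2/n$, then
\begin{equation}
\label{eq:lower}
\LE(\inter K)\geq\vol(K)\prod_{i=1}^n\Big(1-\frac{n\lambda_i}{2}\Big).
\end{equation}
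\end{theorem}

Together, \eqref{eq:minkowski} and \eqref{eq:upper} give the discrete analogue $\LE(K)\leq\prod_{i=1}^n(2/\lambda_i+n)$ of Minkowski's bound \cite[Corollary 1.2]{fl}.

The proof of \eqref{eq:upper} in \cite{fl} first transforms $K$ into an anti-blocking body, by a unimodular map and $n$ Blaschke shakings, keeping track of the lattice points and the successive minima. Davenport's inequality \cite{davenport} then bounds $\LE(K)$ by the volumes of the coordinate projections, and these are estimated by the section--projection inequality of Rogers and Shephard \cite{rs}. Recently, Wang and Xue \cite{wangxue} established the upper bound in Conjecture~\ref{conj:bhw}, which is stronger than \eqref{eq:upper}. They start from the same reduction and continue with further compressions, a count of lattice cells and a comparison of coefficients. They also obtain a lower bound that is linear in the $\lambda_i$; it does not contain \eqref{eq:lower}.

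Our proof of \eqref{eq:upper} is closest to an argument of Henze \cite{henze} for origin-symmetric bodies. Following Betke and Wills \cite{betkewills}, he starts from $\LE(K)\leq\vol(K+P)$, where $P$ is a lattice parallelepiped. He then expands $\vol(K+P)$ into mixed volumes, converts these into volumes of projections, and applies the Rogers--Shephard inequality. We use the same starting point but do not expand. Instead, we add the $n$ generating segments of $P$ in turn and observe that the $i$-th of them multiplies the volume by at most $1+n\lambda_i/2$. This iteration is our contribution; the two lemmas on which it rests are classical, and we prove them in full.

For \eqref{eq:lower} we keep the idea of \cite{fl}, which is to shrink $K$ by its covering radius. The two results quoted there, van der Corput's theorem and an estimate of Kannan and Lov\'asz \cite[Lemma 2.4]{kl}, come out of the same averaging and the same parallelepiped that we use for \eqref{eq:upper}. The lower bound therefore costs only a few more lines.

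In Section~\ref{sec:pre} we fix notation and compare $\LE$ with the volume by averaging. Section~\ref{sec:segment} treats the addition of one segment, and Section~\ref{sec:dimn} proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:pre}

Sums of sets are Minkowski sums, $[a,b]$ is the segment joining $a$ and $b$, and $K|v^\perp$ is the orthogonal projection of $K$ along a vector $v\neq0$. For $K\in\K^n$ and $\alpha,\beta\geq0$, convexity gives $\alpha K+\beta K=(\alpha+\beta)K$. Moreover, for $t>0$,
\begin{equation}
\label{eq:chord}
v\in t(K-K)\quad\Longrightarrow\quad [0,v]\text{ lies in a translate of }tK,
\end{equation}
because $v=t(b-a)$ with $a,b\in K$ gives $[0,v]=t[a,b]-ta$.

The next lemma is the standard averaging argument of the geometry of numbers. For its first inequality compare \cite{betkewills} and \cite[Lemma 2.1]{henze}; the second is a form of van der Corput's theorem \cite[Ch.~2, Theorem 6.1]{gl}.

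\begin{lemma}
\label{lem:average}
If $A,Q\subseteq\R^n$ are bounded convex sets and $Q+\Z^n=\R^n$, then
\[
\LE(A)\leq\vol(A+Q)\qquad\text{and}\qquad\vol(A)\leq\LE(A+Q).
\]
\end{lemma}

\begin{proof}
Put $C=[0,1)^n$. Every bounded convex set $M$ satisfies
\[
\int_C\LE(M-x)\,\mathrm dx=\sum_{z\in\Z^n}\vol\big(M\cap(z+C)\big)=\vol(M).
\]
Given $x\in C$, choose $p,q\in Q$ with $p\equiv x$ and $q\equiv-x$ modulo $\Z^n$. Then
\[
\LE(A)\leq\LE(A+Q-p)=\LE(A+Q-x),\qquad
\LE(A-x)=\LE(A+q)\leq\LE(A+Q).
\]
Integrating over $x\in C$ proves both claims.
\end{proof}

\section{Adding a segment}
\label{sec:segment}

When a segment is added to a convex body, the volume grows linearly with the length of the segment. It is therefore enough to control very short segments, and for these a comparison with a dilate of the body suffices.

\begin{lemma}
\label{lem:segment}
If $L\in\K^n$, $t>0$ and $0\neq v\in t(L-L)$, then
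\[
\vol(L+[0,v])\leq(1+nt)\vol(L).
\]
\end{lemma}

\begin{proof}
Let $s>0$. Adding $[0,sv]$ to $L$ lengthens each chord parallel to $v$ by $s|v|$ and does not change $L|v^\perp$. By Fubini's theorem,
\[
\vol(L+[0,sv])=\vol(L)+cs,\qquad\text{where }c=|v|\vol_{n-1}(L|v^\perp).
\]
By \eqref{eq:chord}, the body $L+[0,sv]$ lies in a translate of $L+stL=(1+st)L$. Hence
\[
c\leq\frac{(1+st)^n-1}{s}\,\vol(L).
\]
Letting $s\to0$ gives $c\leq nt\vol(L)$, and the lemma follows since $\vol(L+[0,v])=\vol(L)+c$.
\end{proof}

The inequality $c\leq nt\vol(L)$ is the case of one-dimensional sections in \cite[Theorem 1]{rs}. What matters for us is that the hypothesis $v\in t(L-L)$ remains true when $L$ is enlarged, so that the lemma can be iterated.

\section{$n$-dimensional bounds}
\label{sec:dimn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t_i=\lambda_i/2$. The set $t_i(K-K)$ contains $i$ linearly independent lattice points, so we can choose, one after another, linearly independent vectors $v_1,\dots,v_n\in\Z^n$ with $v_i\in t_i(K-K)$. Let
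\[
P=[0,v_1]+\dots+[0,v_n].
\]
Rounding down coordinates in the basis $v_1,\dots,v_n$ shows that $P+\Z^n=\R^n$.

For the upper bound, set $K_0=K$ and $K_i=K_{i-1}+[0,v_i]$, so that $K_n=K+P$. Since $K\subseteq K_{i-1}$, we have $v_i\in t_i(K_{i-1}-K_{i-1})$, and Lemma~\ref{lem:segment} gives $\vol(K_i)\leq(1+nt_i)\vol(K_{i-1})$. By Lemma~\ref{lem:average},
\[
\LE(K)\leq\vol(K+P)\leq\vol(K)\prod_{i=1}^n(1+nt_i),
\]
which is \eqref{eq:upper}.

For the lower bound, we may assume $nt_n<1$, since the right-hand side of \eqref{eq:lower} vanishes when $nt_n=1$. Then all the numbers $1-nt_i$ are positive and $\tau=t_1+\dots+t_n<1$. By \eqref{eq:chord}, $P$ lies in a translate of $t_1K+\dots+t_nK=\tau K$, so $\tau K+\Z^n=\R^n$. We apply Lemma~\ref{lem:average} with $A=(1-\tau)\inter K$ and $Q=\tau K$. As $A+Q$ is an open subset of $K$, we obtain
\[
\LE(\inter K)\geq\LE(A+Q)\geq(1-\tau)^n\vol(K)\geq\vol(K)\prod_{i=1}^n(1-nt_i).
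\]
The last inequality holds because $1-\tau$ is the arithmetic mean of the numbers $1-nt_i$, and hence at least their geometric mean. This is \eqref{eq:lower}.
\end{proof}

\begin{remark}
The coefficient $n$ is the limit of this method. For $K=m\conv\{0,e_1,\dots,e_n\}$ we have $\lambda_i=2/m$, and with $v_i=e_i$,
\[
\frac{\vol(K+P)}{\vol(K)}=1+\frac{n^2}{m}+O(m^{-2})\qquad(m\to\infty).
\]
This agrees to first order with the product in \eqref{eq:upper}. For $n\geq2$, the sharp bound of \cite{wangxue} therefore cannot be reached by estimating $\vol(K+P)$ more carefully.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alievhenk}
I.~Aliev and M.~Henk, \emph{Minkowski's successive minima in convex and discrete geometry}, Commun. Math. \textbf{31} (2023), no.~2, 35--59.

\bibitem{bhw}
U.~Betke, M.~Henk and J.~M.~Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

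\bibitem{betkewills}
U.~Betke and J.~M.~Wills, \emph{Stetige und diskrete Funktionale konvexer K\"orper}, in: Contributions to Geometry (Siegen, 1978), Birkh\"auser, Basel, 1979, 226--237.

\bibitem{davenport}
H.~Davenport, \emph{On a principle of Lipschitz}, J. London Math. Soc. \textbf{26} (1951), 179--183.

\bibitem{fl}
A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. \textbf{198} (2022), 717--740; arXiv:2105.13090.

\bibitem{gl}
P.~M.~Gruber and C.~G.~Lekkerkerker, \emph{Geometry of Numbers}, 2nd ed., North-Holland, Amsterdam, 1987.

\bibitem{henze}
M.~Henze, \emph{A Blichfeldt-type inequality for centrally symmetric convex bodies}, Monatsh. Math. \textbf{170} (2013), 371--379; arXiv:1203.4075.

\bibitem{kl}
R.~Kannan and L.~Lov\'asz, \emph{Covering minima and lattice-point-free convex bodies}, Ann. of Math. (2) \textbf{128} (1988), 577--602.

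\bibitem{malikiosis}
R.-D.~Malikiosis, \emph{A discrete analogue for Minkowski's second theorem on successive minima}, Adv. Geom. \textbf{12} (2012), 365--380.

\bibitem{rs}
C.~A.~Rogers and G.~C.~Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{tointon}
M.~Tointon, \emph{New bounds in the discrete analogue of Minkowski's second theorem}, Discrete Anal. 2024:7, 6~pp.

\bibitem{wangxue}
J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, preprint (2026), arXiv:2610.41125.

\end{thebibliography}

\end{document}
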